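\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Desirable Triples over Large Fields]{Desirable Triples over Large Fields and the Classification of Exceptional GAPN Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime power, and define $g_{n,q}$ by $g_{n,q}(x^q-x)=\sum_{a\in\F_q}(x+a)^n$. Hou asked when $g_{n,q}$ permutes $\F_{q^e}$. We answer the question for all $q>2$ and all $n$ in the range $q^e\ge n^4$: this happens exactly when $g_{n,q}=cL^\nu$, where $c\neq0$, $L$ is a $q$-linearized permutation polynomial of $\F_{q^e}$, and $\gcd(\nu,q^e-1)=1$. Injectivity on the elements of trace zero already forces the form $cL^\nu$. As a consequence we classify, for every odd prime $p$, the monomials that are generalized almost perfect nonlinear on infinitely many extensions of $\F_p$. This extends the Hernando--McGuire classification of exceptional APN monomials to all characteristics.
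\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $n\ge0$ be an integer. The sum of $(x+a)^n$ over $a\in\F_q$ is invariant under translation by $\F_q$. Hence there is a unique $g_{n,q}\in\F_p[x]$ with
\begin{equation}\label{1.1}
\Delta_n(x):=\sum_{a\in\F_q}(x+a)^n=g_{n,q}(x^q-x).
\end{equation}
Hou \cite{Hou11} introduced $g_{n,q}$ as a $q$-ary version of the reversed Dickson polynomials of \cite{HMSY}. The triple $(n,e;q)$ is called \emph{desirable} when $g_{n,q}$ is a permutation polynomial (PP) of $\F_{q^e}$.

The basic problem about $g_{n,q}$ is to find the desirable triples. Hou \cite{Hou12} and Fernando, Hou and Lappano \cite{FHL} constructed many families of them. The latter paper also settled the case $e=1$, and it suggested on numerical grounds that the problem may become simpler for large $e$. Later classifications, such as that of Chou and Hou \cite{CH} for $n=q^a-2$, concern exponents of a prescribed shape. Here we allow every $n$ and every $q>2$, and we determine the desirable triples with $q^e\ge n^4$. In this range $g_{n,q}$ can be a PP only if it is, up to a constant factor, a power of a linearized polynomial.

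The same polynomials govern a problem on nonlinear functions. Following Kuroda and Tsujie \cite{KT}, a function $f$ on $\F_{p^e}$ is \emph{generalized almost perfect nonlinear} (GAPN) if $\sum_{i\in\F_p}f(x+ia)=b$ has at most $p$ solutions for all $a\ne0$ and $b$. For $p=2$ these are the APN functions. The monomial $x^n$ is GAPN exactly when $g_{n,p}$ is 1-1 on the elements of trace zero. Hernando and McGuire \cite{HM} proved the conjecture of Janwa, McGuire and Wilson that only the Gold and Kasami monomials are APN on infinitely many fields $\F_{2^e}$. For odd $p$ the corresponding problem was raised by Kuroda \cite{Kur}. Constructions appear in \cite{Kur,OS,SO} and elsewhere, and necessary conditions in \cite{BGPZ}. Kuroda and Mitsui \cite{KM} recently collected the known examples into three families, gave a geometric criterion, and recorded the classification as open. We prove that their list is complete.

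The paper is arranged as follows. Section 2 states the main theorem and reduces it to a statement about the curve $\Delta_n(x)=\Delta_n(y)$. In Section 3 we use the homogeneity of $\Delta_n$ to twist it into an exceptional polynomial over a rational function field, and we determine its possible composition factors. Section 4 proves the main theorem for $q\ge4$. The key point there is that the digits of $n$ give an upper and a lower bound for the number of distinct roots of $\Delta_n$, and the two bounds coincide. The case $q=3$ needs a different argument, given in Section 5. In Section 6 we list the exponents explicitly when $q$ is prime, which yields the GAPN classification.

Our main outside input is the description of the monodromy groups of exceptional polynomials by Fried, Guralnick and Saxl \cite{FGS,GS}, with the ramification data of Guralnick and Zieve \cite{GZ}. It depends on the classification of finite simple groups. The idea of applying this theory to nonlinear monomials comes from Zieve's work on planar functions \cite{Zie}. Exceptional polynomials of $p$-power degree were studied by Guralnick and M\"uller \cite{GM}, and their classification over finite fields is the subject of the recent preprints \cite{Fan,Aff}. Lemma~\ref{Laff} overlaps with that classification and we claim no priority for it. We prove it directly because our polynomials need not be exceptional over $\F_q$.

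Throughout, $K=\overline{\F}_q$, $M=q-1$, $\mu_d\subset K$ is the group of $d$th roots of unity, and $S_l=x+x^q+\dots+x^{q^{l-1}}$. Write $n$ as a sum of powers of $p$, none used more than $p-1$ times. We call the summands the \emph{pieces} of $n$; their number is the base $p$ weight $w_p(n)$. We write $k\preceq n$ if the pieces of $k$ form a submultiset of those of $n$. By Lucas' theorem this means $\binom nk\ne0$ in $\F_p$. A polynomial is \emph{separable} if its derivative is nonzero. The Dickson polynomial $D_m$ is defined by $D_m(v+\alpha/v,\alpha)=v^m+(\alpha/v)^m$.

\section{Desirable Triples with Large $e$}

Put $Z(n)=\{k\preceq n: k>0,\ M\mid k\}$. The binomial theorem gives
\begin{gather}
\Delta_n(x)=-\sum_{k\in Z(n)}\binom nk x^{n-k},\label{2.1}\\
\Delta_n(x+u)=\sum_{j\preceq n}\binom nj\Delta_{n-j}(x)\,u^j.\label{2.2}
\end{gather}
Also $\Delta_n(\lambda x)=\lambda^n\Delta_n(x)$ for $\lambda\in\F_q^*$, and $\Delta_{pn}=\Delta_n^p$.

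Call $(n,e;q)$ \emph{weakly desirable} if $g_{n,q}$ is 1-1 on the kernel of the trace from $\F_{q^e}$ to $\F_q$. Equivalently, $\Delta_n(x)=\Delta_n(y)$ with $x,y\in\F_{q^e}$ implies $x-y\in\F_q$. Desirable triples are weakly desirable, and $(n,e;p)$ is weakly desirable if and only if $x^n$ is GAPN on $\F_{p^e}$.

\begin{thm}\label{Tmain}
Let $q>2$ and $n>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $(n,e;q)$ is weakly desirable for infinitely many $e$.
\item[(b)] $(n,e;q)$ is weakly desirable for some $e\ge2$ with $q^e\ge n^4$.
\item[(c)] $\Delta_n$ is nonconstant, and up to scalars the only absolutely irreducible factors of $\Delta_n(x)-\Delta_n(y)$ in $\F_q[x,y]$ are $x-y-a$, $a\in\F_q$.
\item[(d)] $\gcd(n,q-1)=1$ and $g_{n,q}=cL^\nu$, where $c\in\F_p^*$, $\nu\ge1$, and $L\in\F_p[x]$ is a separable $q$-linearized polynomial.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b) is trivial.

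(b)$\Rightarrow$(c). Since $e\ge2$, $\Delta_n$ is nonconstant, so $q\le\deg\Delta_n\le n$. Suppose there is a further absolutely irreducible factor over $\F_q$, of degree $D\le n$. By the Weil bound \cite{AP}, its number of zeros in $\F_{q^e}^2$ is at least
\[
q^e-(D-1)(D-2)q^{e/2}-D\ge n^2(3n-2)-n>qD.
\]
At most $qD$ of these zeros satisfy $x-y\in\F_q$. This contradicts (b).

(c)$\Rightarrow$(d). Note that (c) implies $\gcd(n,q-1)=1$, because $y-\lambda x$ is a factor whenever $\lambda\in\F_q^*$ and $\lambda^n=1$. We may also assume $p\nmid n$. The implication is then Theorem~\ref{T4} for $q\ge4$ and Theorem~\ref{T3} for $q=3$.

(d)$\Rightarrow$(a). By \eqref{2.1}, $\nu\equiv n\pmod M$. So for every large prime $e$ we have $\gcd(\nu,q^e-1)=1$. For large prime $e$, moreover, the nonzero roots of $L$ in $\F_{q^e}$ lie in $\F_q$ and have nonzero trace. Hence $cL^\nu$ is 1-1 on the kernel of the trace.
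\end{proof}

\begin{cor}\label{Cmain}
Let $q>2$ and $q^e\ge n^4$. Then $(n,e;q)$ is desirable if and only if $g_{n,q}=cL^\nu$, where $c\in\F_p^*$, $L$ is a $q$-linearized PP of $\F_{q^e}$, and $\gcd(\nu,q^e-1)=1$.
\end{cor}

\begin{proof}
If $e=1$, then $n<q$, so $g_{n,q}$ is constant and neither condition holds. If $e\ge2$, apply Theorem~\ref{Tmain}, noting that $cL^\nu$ is a PP if and only if $L$ and $x^\nu$ both are.
\end{proof}

\begin{exmp}\label{Ex}
For $j<2q-2$ we have $\deg\Delta_j<q$. So $\Delta_j$ is constant, equal to $-1$ if $j=q-1$ and to $0$ otherwise. Let $Q=q^l$ with $l>0$, and put $z=x^Q-x=S_l(x^q-x)$. Summing $y^a(y+z)^b$ over $y\in x+\F_q$ gives
\begin{equation}\label{2.3}
g_{a+bQ,\,q}=-\binom{b}{a+b-q+1}S_l^{\,a+b-q+1}\qquad(q\le a+b<2q-2).
\end{equation}
Summing $(y-z)^ay^{q-1}(y+z^Q)^b$ over $y\in x^Q+\F_q$ gives
\begin{equation}\label{2.4}
g_{a+(q-1)Q+bQ^2,\,q}=(-1)^{a+1}S_l^{\,a+bQ}\qquad(a+b<q-1).
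\end{equation}
For instance, $g_{4289,4}=S_3^{65}$, which accounts for the entry $(4289,5;4)$ in \cite[Table 3]{FHL}.
\end{exmp}

\begin{rmk}
Condition (d) is easy to test, since $\nu=\ord_0\Delta_n$ can be read from \eqref{2.1}. The Kasami exponents show that Theorem~\ref{Tmain} fails for $q=2$. The sporadic triple $(101,3;3)$ of \cite[\S4]{FHL} shows that some lower bound on $e$ is needed. We do not classify the desirable triples with $q^e<n^4$.
\end{rmk}

\section{Weakly Exceptional Polynomials}

From now on $q>2$. Call $f\in\F_q[x]$ \emph{homogeneous} if $\gcd(\deg f,M)=1$ and $f(\lambda x)=\lambda^{\deg f}f(x)$ for all $\lambda\in\F_q^*$. Then $f(0)=0$. By the \emph{components} of $f$ we mean the geometrically irreducible components of the curve $f(x)=f(y)$. If $f$ is homogeneous, they are permuted by the abelian group
\[
\Gamma=\Gal(K/\F_q)\times\F_q^*,
\]
where $\F_q^*$ scales both coordinates. We say that $f$ is \emph{weakly exceptional} if it is monic, separable and homogeneous, and the diagonal is its only $\Gamma$-stable component.

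Recall that a polynomial is \emph{exceptional} over a field $E$ if the diagonal is its only component defined over $E$. Take $E=\F_q(\tau)$ with $\tau$ transcendental, and let $\delta^M=\tau$. Then $\Gal(K(\delta)/E)=\Gamma$. For homogeneous $f$ put
\[
f^*(x)=\delta^{-\deg f}f(\delta x)\in E[x].
\]
The components of $f^*$ are those of $f$ rescaled by $\delta$, and the Galois action on them is the above action of $\Gamma$. So if $f$ is weakly exceptional, then $f^*$ is exceptional over $E$.

For a separable polynomial $h$, let $X\to\PP^1_t$ be the geometric Galois closure of the cover $t=h(y)$, and let $G$ be its group. Let $I$ be the inertia group at a chosen point above $\infty$, with lower ramification groups $I_1\supset I_2\supset\cdots$. The group $I$ is transitive on the roots of $h-t$. These data are the same for $h$ and $h^*$. If $h$ is homogeneous, then $X$ is also Galois over the line with coordinate $T=t^M$, because the conjugates of $y$ over $K(T)$ are $\F_q^*$-multiples of roots of $h-t$. Denote the corresponding groups by $\widetilde G$ and $\widetilde I$. Then
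\[
\widetilde G=G\widetilde I,\qquad [\widetilde I:I]=M,\qquad \widetilde I_i=I_i\quad(i\ge1).
\]

The next theorem is due to Fried, Guralnick and Saxl \cite{FGS,GS}. We quote it from \cite[Theorem 1.1]{GRZ} and the paragraph following it. The last sentence of (iii) is from \cite[Theorem 2.1]{GZ}.

\begin{thm}\label{TFGS}
Let $h$ be a separable, indecomposable, exceptional polynomial of degree $>1$ over any field of characteristic $p$, with arithmetic monodromy group $\mathcal A$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\deg h$ is a prime $\ell\ne p$, and $h$ is $D_\ell(x,\alpha)$ up to composition with linear polynomials, where possibly $\alpha=0$.
\item[(ii)] $\deg h$ is a power of $p$, and $\mathcal A$ has a normal elementary abelian subgroup $W$ of order $\deg h$.
\item[(iii)] $p\in\{2,3\}$, $\deg h=r(r-1)/2$ where $r>p$ is an odd power of $p$, and $\mathcal A\cong\mathrm{P\Gamma L}_2(r)$. In this case $G$ is $\mathrm{PSL}_2(r)$ or $\mathrm{PGL}_2(r)$, $I$ is a Borel subgroup of $G$, and $I_1=\dots=I_j\ne I_{j+1}=1$ for a divisor $j$ of $(r+1)/\gcd(4,r+1)$.
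\end{itemize}
\end{thm}

\begin{lem}\label{Laff}
Let $q\ge4$, and let $h$ be monic, separable and homogeneous. Assume that $\deg h=P>1$ is a power of $p$, and that $G$ has a regular elementary abelian normal subgroup $W$ which is a semisimple $G$-module. Then $h(v^d)=B(v)^d$ for some $d$ prime to $p$ and some separable additive $B\in K[v]$.
\end{lem}

\begin{proof}
Write $G=W\rtimes G_0$, where $G_0$ is the stabilizer of $y$. Let $\widehat W$ be the character group of $W$, written additively.

$1^\circ$ For a complex character $\chi$ of $G$ put $\kappa(\chi)=\sum_{\mathfrak p}a_{\mathfrak p}(\chi)-2\chi(1)$, where $a_{\mathfrak p}$ is the Artin conductor at $\mathfrak p\in\PP^1_t$. If $\varphi$ is a linear character of $H\le G$ with conductor $\mathfrak f(\varphi)$, then by \cite[Ch.~VI]{Ser} and Riemann--Hurwitz,
\begin{equation}\label{3.1}
\kappa(\Ind_H^G\varphi)=2\,\mathrm{genus}(X/H)-2+\deg\mathfrak f(\varphi).
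\end{equation}
For $\psi\in\widehat W$ let $G_\psi$ be its stabilizer in $G_0$. Extend $\psi$ to $WG_\psi$ trivially on $G_\psi$, and put $\rho_\psi=\Ind_{WG_\psi}^G\psi$ and $Y_\psi=X/WG_\psi$. The permutation character $\pi=\Ind_{G_0}^G1$ equals $1+\sum\rho_\psi$, where $\psi$ runs through representatives of the nonzero $G$-orbits on $\widehat W$. Since $\kappa(\pi)=\kappa(1)=-2$, we have $\sum\kappa(\rho_\psi)=0$.

As $I$ is transitive, these $\rho_\psi$ have no $I$-invariants. By Mackey's formula, $\psi$ is ramified at every point of $Y_\psi$ above $\infty$. Since $\psi$ has order $p$, its conductor at each such point is at least $2$. So \eqref{3.1} gives $\kappa(\rho_\psi)\ge0$, and equality must hold. Thus, for $\psi\ne0$, the curve $Y_\psi$ has genus $0$ and a single point above $\infty$, and $\mathfrak f(\psi)$ is twice that point. In particular, $I$ and $G$ have the same orbits on $\widehat W$.

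$2^\circ$ The subspace of $\widehat W$ fixed by $I_1$ is $I$-stable, hence $G$-stable. A $G$-stable complement has no nonzero vector fixed by the $p$-group $I_1$, so it is zero. Therefore $I_1$ centralizes $W$, and $I_1\subset W$. Since $P$ divides $|I|$, we get $I_1=W$.

Let $d=[I:W]$. The completion of $X/W$ at the chosen point is $K((1/\theta))$, where $\theta^d=t$. Artin--Schreier theory identifies $\widehat W$ with an additive group of polynomials in $\theta$ whose exponents are prime to $p$. Suppose the orbit of $\psi\ne0$ has length $d_\psi$. Then the completion of $Y_\psi$ at infinity is $K((\theta^{-d/d_\psi}))$, so by $1^\circ$ the polynomial attached to $\psi$ is a monomial $c\,\theta^{d/d_\psi}$. In an additive group of monomials all exponents agree. As the cyclic group $I/W$ acts faithfully on $\widehat W$, it follows that $d_\psi=d$ for all $\psi\ne0$.

Thus $\psi\mapsto c$ identifies $\widehat W$ with a subgroup $\Lambda$ of $K$ of order $P$. The groups $I$ and $\widetilde I$ act on $\Lambda$ by multiplication, through $\mu_d$ and $\mu_{dM}$ respectively. Note that $W$ is normal in $\widetilde G=G\widetilde I$. By $1^\circ$,
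\begin{equation}\label{3.2}
\sigma(c)\in\mu_d\,c\qquad\text{for all }\sigma\in G,\ c\in\Lambda.
\end{equation}

$3^\circ$ We claim that $G=I$. Suppose $\sigma\in G\setminus I$. By \eqref{3.2}, the $d$ subgroups $\ker(\sigma-\zeta)$, $\zeta\in\mu_d$, cover $\Lambda$. They are proper and meet pairwise in $0$. If all have order at most $\sqrt P$, then $d\ge(P-1)/(\sqrt P-1)>\sqrt P$. If one has order greater than $\sqrt P$, then a nontrivial coset of it meets each of the others at most once, and again $d>\sqrt P$.

Now $\Lambda$ is a vector space over $\F_p(\mu_{dM})$, a field with more than $dM>3\sqrt P$ elements. So this field is $\F_P$, we may identify $\Lambda$ with $\F_P$, and $P>9$. McConnel's theorem \cite{McC} states that a self-map of $\F_P$ whose difference quotients lie in a proper subgroup of $\F_P^*$ has the form $c\mapsto ac^{p^i}+b$. By \eqref{3.2}, $G$ therefore acts semilinearly on $\Lambda$, and hence so does $\widetilde G$. A nonidentity semilinear map fixes at most $\sqrt P$ elements. So a nonidentity element of $G$ fixes at most $\sqrt P$ roots of $h-t$, and a nontrivial subgroup of $G$ has at most $(P+\sqrt P)/2$ orbits on the roots.

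The resulting homomorphism $\widetilde G\to\mathrm{Aut}(\F_P)$ is trivial on $\widetilde I$ but not on $\sigma$. Hence $X\to\PP^1_T$ has a cyclic subcover of prime degree which is unramified at $\infty$. If this subcover has a branch point $T\ne0$, then $X\to\PP^1_t$ has at least $M$ finite branch points. Otherwise it is ramified only at $0$, and is given by $u^p-u=\beta(1/T)$ with $\beta$ a polynomial of degree prime to $p$. Since $T=t^M$, the $M$th upper ramification group of $X\to\PP^1_t$ above $0$ is then nontrivial. Recall that $a_{\mathfrak p}(\pi)=\int_{-1}^\infty(P-o_u)\,du$, where $o_u$ is the number of orbits of the $u$th upper ramification group at $\mathfrak p$. In both cases we obtain
\[
P>\deg h'=\sum_{\mathfrak p\ne\infty}a_{\mathfrak p}(\pi)\ge\frac M2\,(P-\sqrt P)>P,
\]
since $M\ge3$ and $P>9$. This proves the claim.

$4^\circ$ Now $Y_\psi=X/W$ for all $\psi\ne0$. By $1^\circ$ and the conductor-discriminant formula, $2\,\mathrm{genus}(X)-2=-2P+2(P-1)$. So $X$ is a line with a single point above $\infty$. In a suitable coordinate $v$, the group $W$ acts by translations and $G_0$ acts as $\mu_d$. Let $B$ be the monic separable additive polynomial whose roots are these translations. After scaling $v$ we have $y=v^d+\beta_0$ and $t=B(v)^d+\beta_1$ with $\beta_0,\beta_1\in K$.

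If $d=1$, take $v=y$; then $\beta_1=h(0)=0$. If $d>1$, then $\beta_1$ is the only critical value of $h$, and $\beta_0$ is the only simple root of $h-\beta_1$. Homogeneity forces $\beta_0=\beta_1=0$.
\end{proof}

Over a finite field, both factors of an exceptional composition are exceptional. Since $\Gamma$ is not procyclic, we need a substitute for this fact.

\begin{lem}\label{Ldesc}
Let $f=f_1\circ h$ be weakly exceptional, with $f_1$ and $h$ monic and homogeneous. Assume that some $\gamma\in\Gamma$ stabilizes no component of $h$ except the diagonal. Then $f_1$ is weakly exceptional.
\end{lem}

\begin{proof}
We use the coset form of Burnside's lemma: if $\sigma$ normalizes a permutation group $H$ on a finite set, then the number of $\sigma$-stable $H$-orbits is the average number of fixed points of the elements of $\sigma H$.

Consider the automorphisms over $E(t)$ of the splitting field of $h^*-t$ over $K(\delta,t)$ that induce $\gamma$ on $K(\delta)$. Apply Burnside's lemma to roots and to pairs of roots. The number of fixed roots has mean $1$ and mean square $1$. So each such automorphism fixes exactly one root.

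Write $f^*=f_2\circ h^*$, so that $f_2$ is a rescaling of $f_1$. Suppose $\mathcal C$ is a $\Gamma$-stable component of $f_1$ other than the diagonal. It corresponds to the orbit, under the geometric monodromy group of $f^*$, of a pair $(\omega,\omega')$ of distinct roots of $f_2-t$. Let $H$ be the stabilizer of this pair. The components of $f$ above $\mathcal C$ correspond to the $H$-orbits on the pairs $(\eta,\eta')$ with $h^*(\eta)=\omega$ and $h^*(\eta')=\omega'$.

Since $\gamma$ stabilizes $\mathcal C$, it has a lift $\sigma$ fixing $\omega$ and $\omega'$. By the second paragraph, every element of $\sigma H$ fixes exactly one pair $(\eta,\eta')$. Thus exactly one component of $f$ above $\mathcal C$ is $\gamma$-stable. As $\Gamma$ is abelian, this component is $\Gamma$-stable, a contradiction.
\end{proof}

\begin{prop}\label{Pdec}
Let $f$ be weakly exceptional of degree $>1$. Then $f=f_1\circ h$, where $f_1$ and $h$ are monic and homogeneous, and $h^*$ satisfies the hypotheses of Theorem~\ref{TFGS} over $E$. In case \textup{(i)} of that theorem, $h=D_\ell(x,\alpha)$ with $\alpha\in\F_q$.

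If $q\ge4$, then $f$ is a composition of monic homogeneous polynomials $h$ of the following types.
\begin{itemize}
\item[(A)] $h=x^\ell$, where $\ell\ne p$ is prime.
\item[(B)] $h(v^d)=B(v)^d$ as in Lemma~\ref{Laff}, and $\deg h$ is a power of $q$.
\item[(C)] $q=4$, and $h^*$ is as in Theorem~\ref{TFGS}\,\textup{(iii)} with $3\mid j$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a right composition factor of $f^*$ of degree $D>1$ that is indecomposable over $E$, monic, and zero at $0$. It is separable and exceptional. Write it as $\delta^{-D}h(\delta x)$. Then $f=f_1\circ h$, and $h$ divides $f$, so $h\in K[x]$. The coefficient $h_i$ of $x^i$ satisfies $h_i\delta^{i-D}\in E$. Hence $h_i\in\F_q$, and $h_i=0$ unless $i\equiv D\pmod M$. So $h$ is homogeneous, and therefore so is $f_1$. In case (i), $\ell$ is prime to $pM$, hence odd. Writing $h=D_\ell(x+b,\alpha)+b'$, we get $b=b'=0$ from homogeneity.

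Now let $q\ge4$. By Lemma~\ref{Ldesc} and induction, it suffices to show that $h$ has one of the three types and to find an element $\gamma$ as in that lemma.

\textbf{Case (i).} Since $M\ge3$, the coefficient $-\ell\alpha$ of $x^{\ell-2}$ vanishes. So $h=x^\ell$. As $\ell\nmid q-1$, we can take $\gamma$ to be the Frobenius.

\textbf{Case (ii).} The group $\mathcal A$ is primitive, so $W$ is regular and is its unique minimal normal subgroup. Hence $W\subset G$, and $W$ is a semisimple $G$-module by Clifford's theorem. Lemma~\ref{Laff} applies. It gives $h'(0)\ne0$, so $\deg h\equiv1\pmod M$, and $\deg h$ is a power of $q$. The components of $h$ are the curves $(v^d,(v+c)^d)$, where $c$ runs through the roots of $B$ modulo $\mu_d$. Scaling by $\lambda=\xi^d\in\F_q^*$ replaces $c$ with $\xi c$. So any $\lambda\ne1$ serves as $\gamma$.

\textbf{Case (iii).} The cyclic group $\widetilde I/I_1$ has order $Md$, where $d=[I:I_1]$. It acts on $I_j/I_{j+1}$, which is an additive subgroup of $K$ of order $r$, through the $j$th power of a faithful character \cite[Ch.~IV, \S2]{Ser}. Hence $Md\mid j(r-1)$. If $p=2$, then $d=r-1$ and $M\mid j$. If $p=3$, then $d\in\{(r-1)/2,\,r-1\}$ and $M\mid2j$. In both cases $q-1$ divides $r+1$. Reducing $r$ modulo $q-1$ gives $q-1\le q/p+1$, so $q=4$ and $3\mid j$. Finally, $\Gamma$ acts on the components of $h$ through $\mathcal A/G\cong\Gal(\F_r/\F_2)$. Take any $\gamma$ that maps to a generator.
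\end{proof}

\section{The Case $q\ge4$}

In this section $q\ge4$, $p\nmid n$, and Theorem~\ref{Tmain}\,(c) holds. Write
\[
\Delta_n=c\,F^{p^i},
\]
where $c\in\F_p^*$ and $F\in\F_p[x]$ is monic and separable. Since $\gcd(n,M)=1$, the polynomial $F$ is homogeneous. A $\Gamma$-stable component of $F$ is defined over $\F_q$, so it is a line $x-y=a$. Stability under scaling gives $a=0$. Thus $F$ is weakly exceptional, and we fix a decomposition of $F$ as in Proposition~\ref{Pdec}.

\begin{lem}\label{LC}
No factor of $F$ has type \textup{(C)}.
\end{lem}

\begin{proof}
Assume otherwise. Then $q=4$, $n$ is odd, and $\deg\Delta_n$ is not a power of $2$. Each element of $Z(n)$ has at least two pieces, so $w_2(n)\ge4$. Among any three integers there is a nonempty subset with sum divisible by $3$, so $Z(n-1)\ne\emptyset$. Hence $\Delta_n'=\Delta_{n-1}\ne0$ and $F=\Delta_n$.

Work in an algebraically closed valued extension of $K((1/x))$, with $|x|>1$. For separable $H\in K[x]$, let $s(H)$ be the number of solutions $w$ of $H(w)=H(x)$ with $|w-x|<1$. We compute $s(F)$ in two ways.

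$1^\circ$ By its Taylor expansion at $x$, $H$ maps the disc $|w-x|<1$ onto an open disc with center $y=H(x)$ and radius $\rho$, where $1\le\rho<|y|$. Each point of the image has $s(H)$ preimages in the disc, counted with multiplicity. Therefore
\[
s(h\circ H)=s(H)\cdot\#\{y':h(y')=h(y),\ |y'-y|<\rho\}.
\]
If $h$ has type (A), the last factor is $1$. If $h$ has type (B), all solutions $y'\ne y$ satisfy $|y'-y|=|y|^{1-1/d}$. So the factor is $1$ or $\deg h$, a power of $4$.

If $h$ has type (C), the solutions with $|y'-y|<|y|$ are the $r/2$ conjugates of $y$ under $I_1$. The stabilizer of $y$ in $I$ is a subgroup of order $2$ of the abelian group $I_1$. By \cite[Ch.~IV, Proposition 3]{Ser}, the conjugates $y'\ne y$ satisfy $|y'-y|=|y|^{1-j}<1$. So the factor is $r/2$, which is a power of $4$ greater than $1$. We conclude that $s(F)=4^b$ with $b>0$.

$2^\circ$ By \eqref{2.2} and the Newton polygon, $s(F)$ is the least $s$ with $0<s\preceq n$ for which $\deg\Delta_{n-s}$ is maximal. In view of \eqref{2.1}, it is found as follows: among the pairs $(s,k)$ with $0<s\preceq n$ and $k\in Z(n-s)$, first minimize $s+k$, and then minimize $s$. Let $(4^b,k)$ be the optimal pair. If $k$ is even, then $(1,k)$ is a pair with a smaller sum. If $k$ is odd, then $(1,k-1+4^b)$ is a pair with the same sum and a smaller first entry. Both are impossible.
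\end{proof}

\begin{thm}\label{T4}
Under the assumptions of this section, Theorem~\ref{Tmain}\,\textup{(d)} holds.
\end{thm}

\begin{proof}
$1^\circ$ A polynomial of type (A) or (B) vanishes at $0$, has no nonzero critical value, and has root multiplicities prime to $p$. These properties are preserved under composition. So if $R$ is the number of distinct roots of $F$, then
\begin{equation}\label{4.1}
\deg F'=\deg F-R.
\end{equation}
A factor of type (B) has a simple root at $0$. Let $m$ and $P$ be the products of the degrees of the factors of types (A) and (B), respectively. Then $\ord_0F=m$ and $\deg F=mP$, where $p\nmid m$ and $P$ is a power of $q$. Also $P>1$, because $F(1)=F(0)=0$. The least and the greatest exponents of $\Delta_n$ are therefore
\[
\nu=p^im\qquad\text{and}\qquad N=P\nu.
\]

$2^\circ$ We show that every root of $F$ has multiplicity at most $m$. Call two pieces \emph{similar} if their ratio is an integral power of $q$. Similar pieces are congruent modulo $M$. Since $N=P\nu$, the numbers $N$ and $\nu$ have equally many pieces in each similarity class. As $N\preceq n$ and $\nu\preceq n$, the same is true of $n-N$ and $n-\nu$.

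By \eqref{2.1}, $n-N$ is the least element of $Z(n)$. So $Z(n-N)=\{n-N\}$. It follows that $Z(n-\nu)=\{n-\nu\}$, that is, $\Delta_{n-\nu}=-1$. By \eqref{2.2}, the coefficient of $u^\nu$ in $\Delta_n(x_0+u)$ is then nonzero for every $x_0\in K$. So the roots of $\Delta_n$ have multiplicity at most $\nu$, as required. In particular, $R\ge P$.

$3^\circ$ We show that $R\le P$. The least piece of $\nu$ is $p^i$, and the least piece of $N$ is $p^iP$. So $p^i$ is a piece of $n$ but not of $N$. Exchanging these two similar pieces gives
\[
N-p^iP+p^i\preceq n,\qquad N-p^iP+p^i\equiv n\pmod M.
\]
By \eqref{2.1}, this number is an exponent of $\Delta_n$. Thus $x^{(m-1)P+1}$ occurs in $F$, and $\deg F'\ge(m-1)P$. Now \eqref{4.1} gives $R\le P$.

$4^\circ$ Hence $R=P$, and every root of $F$ has multiplicity exactly $m$. So $F=A^m$, where $A\in\F_p[x]$ is monic and squarefree of degree $P$. By \eqref{4.1}, $A'$ is a nonzero constant. The roots of $A$ are stable under $\F_q^*$, so $A$ is homogeneous. Its components are among those of $F$, so it is weakly exceptional.

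By Proposition~\ref{Pdec}, $A$ is a composition of polynomials of type (B), since its degree is a power of $p$. Each of them has constant derivative, so it has $d=1$ and is additive. Thus $A$ is additive, and by homogeneity it is $q$-linearized. Since $A$ vanishes on $\F_q$, we have $A=L(x^q-x)$ for a separable $q$-linearized $L\in\F_p[x]$. Therefore $g_{n,q}=cL^\nu$.
\end{proof}

\section{The Case $q=3$}

We begin with some facts valid for every odd prime $q=p$. Let $p\nmid n$, and list the pieces of $n$ in increasing order:
\[
n=p^{a_1}+\dots+p^{a_w},\qquad 0=a_1\le\dots\le a_w,\qquad w=w_p(n).
\]
Every piece is $\equiv1\pmod{p-1}$. So \eqref{2.1} shows that $\Delta_j$ is constant if and only if $w_p(j)<p$. It also shows that if $j$ has exactly $p$ pieces $p^{b_1},\dots,p^{b_p}$, then
\begin{equation}\label{5.1}
\Delta_j(u)=-\bigl(u^{p^{b_1}}+\dots+u^{p^{b_p}}\bigr).
\end{equation}
Interchanging $x$ and $u$ in \eqref{2.2} gives
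\begin{equation}\label{5.2}
\Delta_n(x+u)-\Delta_n(x)=\sum_{j\preceq n}\binom nj\bigl(\Delta_j(u)-\Delta_j(0)\bigr)x^{n-j}.
\end{equation}

\begin{lem}\label{Ltr}
Let $q=p$, $w>p$ and $l=\gcd(a_1,\dots,a_w)$. If $u\in K$ satisfies $\Delta_n(x+u)=\Delta_n(x)$, then $u\in\F_{p^l}$. If moreover $w\ge2p-1$, then $u\in\F_p$.
\end{lem}

\begin{proof}
By \eqref{5.2}, $\Delta_j(u)=\Delta_j(0)$ for all $j\preceq n$. Given $i>1$, let $k$ be a sum of $p-1$ pieces of $n$ with indices different from $1$ and $i$. Applying \eqref{5.1} to $j=k+1$ and to $j=k+p^{a_i}$, we get $u^{p^{a_i}}=u$. So $u\in\F_{p^l}$, and consequently $\Delta_j(u)=\Delta_{w_p(j)}(u)$ for all $j\preceq n$. If $w\ge2p-1$, take $w_p(j)=2p-1$. Since $\Delta_{2p-1}(u)=u-u^p$ by \eqref{5.1}, we get $u\in\F_p$.
\end{proof}

\begin{thm}\label{T3}
Let $q=3$ and $3\nmid n$, and assume Theorem~\ref{Tmain}\,\textup{(c)}. Then $w_3(n)=3$, and Theorem~\ref{Tmain}\,\textup{(d)} holds with $\nu=1$.
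\end{thm}

\begin{proof}
Here $n$ is odd and $\Delta_n$ is nonconstant, so $w$ is odd and $w\ge3$. If $w=3$, then \eqref{5.1} gives $g_{n,3}=-S_{a_2}-S_{a_3}$, which is separable and linearized.

Suppose $w\ge5$, and let $g=\pm g_{n,3}$ be monic. Since $n-1\in Z(n)$, we have $g'(0)\ne0$. As in Section 4, $g(x^3-x)$ is weakly exceptional. Lemma~\ref{Ldesc} with $\gamma=-1$ shows that $g$ is weakly exceptional. Let $h$ be a right composition factor of $g$ as in Proposition~\ref{Pdec}. We first describe $g$ near infinity, and then exclude the three cases of Theorem~\ref{TFGS}.

We have $\deg\Delta_n=3^{a_3}+\dots+3^{a_w}$. So $\deg g=mP$, where $P=3^{a_3-1}$ and $3\nmid m$. The least $j\preceq n$ with $\Delta_j$ nonconstant is $1+3^{a_2}+3^{a_3}$. So the leading coefficient of \eqref{5.2}, as a polynomial in $x$, is $\pm(u+u^{3^{a_2}}+u^{3^{a_3}})$. Put $z=x^3-x$ and $v=u^3-u$. Then the leading coefficient of $g(z+v)-g(z)$, as a polynomial in $z$, is $\pm L_0(v)$, where
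\[
L_0=S_{a_2}+S_{a_3}.
\]
The polynomial $L_0$ is separable of degree $P$, and each of $v,v^3,\dots,v^P$ occurs in it. By Hensel's lemma, each root $v$ of $L_0$ gives a solution
\begin{equation}\label{5.3}
z'=z+v+O(1/z)\in K((1/z))
\end{equation}
of $g(z')=g(z)$. The leading form of $g(z')-g(z)$ is $(z'^m-z^m)^P$. So \eqref{5.3} accounts for all solutions with $z'/z\to1$, over an algebraic closure of $K((1/z))$.

We note one consequence.
\begin{itemize}
\item[$(*)$] If $P>1$ and an automorphism $z\mapsto\zeta z+O(1)$ of $K((1/z))$ fixes $g(z)$, then $\zeta=\pm1$.
\end{itemize}
Indeed, conjugating the automorphisms \eqref{5.3} by this one shows that $\zeta$ permutes the roots of $L_0$. So $L_0(\zeta v)$ is proportional to $L_0(v)$. Comparing the coefficients of $v$ and $v^3$ gives $\zeta^3=\zeta$.

\medskip

\textbf{Case 1.} Assume that $\deg h$ is a power of $3$. All solutions of $h(z')=h(z)$ then satisfy $z'/z\to1$. By \eqref{5.3}, all roots $v$ of $h(z+v)-h(z)$ are bounded as $z\to\infty$. This polynomial is monic in $v$, so it does not depend on $z$. It has a root $v\ne0$, and then $g(z+v)=g(z)$. This contradicts Lemma~\ref{Ltr}.

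\medskip

\textbf{Case 2.} Assume that $h^*$ is as in Theorem~\ref{TFGS}\,(iii). Then $P>1$. The stabilizer of the root $z$ in $I$ has order at most $2$, so it lies in a cyclic complement of $I_1$. This complement induces a cyclic group of automorphisms of $K((1/z))$ of order $(r-1)/2\ge13$, which fixes $h(z)$. Its order is prime to $3$, so this contradicts $(*)$.

\medskip

\textbf{Case 3.} Assume that $h=D_\ell(z,\alpha)$ with $\ell\ge5$. Since $g'(0)\ne0$, we have $\alpha=\pm1$. The extension $K((1/z))/K((1/h))$ is cyclic of degree $\ell$, so $(*)$ gives $P=1$. This means $n\equiv5,7$ or $8\pmod9$.

We have $g=h^{m/\ell}+O(z^{m-\ell})$. Substituting $z=v+\alpha/v$ shows that $g=D_m(z,\alpha)+O(z^{m-5})$. The coefficients of $z^{m-2}$ and $z^{m-4}$ in $D_m(z,\alpha)$ are $-m\alpha$ and $\frac12m(m-3)\alpha^2$. Hence
\begin{equation}\label{5.4}
g=z^m\bigl(1\pm z^{-2}-z^{-4}+O(z^{-5})\bigr).
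\end{equation}
Write $n=n'+27n''$ with $0<n'<27$. Then $\Delta_n=x^{27n''}(\Delta_{n'}+O(x^{n'-27}))$ and $\deg\Delta_{n'}\ge n'-4$. Also $z^9=x^{27}(1-x^{-18})$. It follows that
\[
g_{n,3}(z)=z^{9n''}g_{n',3}(z)\bigl(1+O(z^{-6})\bigr).
\]
Write $g_j$ for $g_{j,3}$. Since $(x+a)^3=(x+a)+z$, we have $g_j=g_{j-2}+zg_{j-3}$, with $g_0=g_1=0$ and $g_2=-1$. For the nine possible values of $n'$ this gives
\begin{align*}
g_5&=-z, & g_7&=z, & g_8&=-(z^2+1),\\
g_{14}&=-(z^4+z^2+1), & g_{16}&=z^4-1, & g_{17}&=-(z^5-z^3+z),\\
g_{23}&=-(z^7-z^5+z), & g_{25}&=z^7+z, & g_{26}&=-(z^8+z^2+1).
\end{align*}
None of these is compatible with \eqref{5.4}.
\end{proof}

The proof of Theorem~\ref{Tmain} is now complete.

\section{Prime $q$ and GAPN Monomials}

Replacing $n$ by $pn$ affects neither desirability nor the GAPN property, so we assume $p\nmid n$. We keep the notation of Section 5. The ``if'' part of the next theorem is known; see \cite[Table 1 and \S2]{KM} for its history.

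\begin{thm}\label{TGAPN}
Let $p$ be an odd prime and $p\nmid n$. Then $x^n$ is GAPN on $\F_{p^e}$ for infinitely many $e$ if and only if one of the following holds, where $l>0$.
\begin{itemize}
\item[(i)] $w_p(n)=p$.
\item[(ii)] $n=a+bp^l$, where $0<a,b<p$, $a+b>p$ and $\gcd(a+b,p-1)=1$.
\item[(iii)] $n=a+(p-1)p^l+bp^{2l}$, where $a,b>0$, $a+b<p-1$ and $\gcd(a+b,p-1)=1$.
\end{itemize}
For every other $n$, the monomial $x^n$ is not GAPN on any $\F_{p^e}$ with $e\ge2$ and $p^e\ge n^4$.
\end{thm}

\begin{proof}
We show that these are exactly the exponents satisfying Theorem~\ref{Tmain}\,(d) with $q=p$.

($\Leftarrow$) In each case $\gcd(n,p-1)=1$. In case (i), \eqref{5.1} gives $g_{n,p}=-(S_{a_1}+\dots+S_{a_p})$. In cases (ii) and (iii), use \eqref{2.3} and \eqref{2.4}.

($\Rightarrow$) We have $w\ge p$, and we may assume $w>p$. Write $\Delta_n=cA^\nu$, where $A$ is separable and additive of degree $p^t>1$. Let $k\equiv w\pmod{p-1}$ with $0<k<p-1$. By \eqref{2.1}, the least and the greatest exponents of $\Delta_n$ are
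\[
\nu=p^{a_1}+\dots+p^{a_k}\qquad\text{and}\qquad p^t\nu=p^{a_p}+\dots+p^{a_w}.
\]
Comparing base $p$ expansions, we get
\begin{equation}\label{6.1}
w=p-1+k,\qquad a_{p-1+i}=a_i+t\quad(1\le i\le k).
\end{equation}
In particular, $t=a_p$ is a multiple of $l=\gcd(a_1,\dots,a_w)$. By Lemma~\ref{Ltr}, the $p^t$ roots of $A$ lie in $\F_{p^l}$. So $t=l$, and $a_i\in\{0,l\}$ for all $i\le p$.

If $a_k=0$, then $a_w=l$ by \eqref{6.1}, and we are in case (ii). If $a_k=l$, let $a$ be the number of indices $i$ with $a_i=0$, and let $b=k-a>0$. By \eqref{6.1}, exactly $b$ of the $a_i$ equal $2l$, and the remaining $w-a-b=p-1$ equal $l$. This is case (iii).
\end{proof}

\begin{cor}
Let $p$ be an odd prime, $p\nmid n$ and $p^e\ge n^4$. Then $(n,e;p)$ is desirable if and only if one of the following holds.
\begin{itemize}
\item[(i)] $w_p(n)=p$ and $\gcd\bigl(\sum_{i=1}^p\frac{x^{a_i}-1}{x-1},\ x^e-1\bigr)=1$ in $\F_p[x]$.
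\item[(ii)] $n$ is as in Theorem~\ref{TGAPN}\,\textup{(ii)}, and $\gcd(l,pe)=\gcd(a+b-p+1,\,p^e-1)=1$.
\item[(iii)] $n$ is as in Theorem~\ref{TGAPN}\,\textup{(iii)}, and $\gcd(l,pe)=\gcd(a+bp^l,\,p^e-1)=1$.
\end{itemize}
\end{cor}

\begin{proof}
Combine Corollary~\ref{Cmain} with the proof of Theorem~\ref{TGAPN}. A polynomial $\sum c_ix^{p^i}\in\F_p[x]$ permutes $\F_{p^e}$ if and only if $\gcd(\sum c_ix^i,x^e-1)=1$. For $S_l$ this condition is $\gcd(l,pe)=1$.
\end{proof}

The classification also restricts arbitrary GAPN polynomials, by the argument that Aubry, McGuire and Rodier \cite{AMR} used for $p=2$.

\begin{cor}
Let $p$ be odd, and let $f\in\F_{p^s}[x]$ have degree $n$, where $p\nmid n$ and $w_p(n)>p$. If $n$ is not as in Theorem~\ref{TGAPN}\,\textup{(ii)} or \textup{(iii)}, then $f$ is GAPN on only finitely many extensions of $\F_{p^s}$.
\end{cor}

\begin{proof}
Let $\Phi(x,y,a)=\sum_{i\in\F_p}\bigl(f(x+ia)-f(y+ia)\bigr)$. Its leading form is a nonzero multiple of $a^n\bigl(\Delta_n(x/a)-\Delta_n(y/a)\bigr)$. By Theorems~\ref{Tmain} and \ref{TGAPN}, this form has an absolutely irreducible factor $C$ over $\F_p$ other than $a$ and the $x-y-ia$, $i\in\F_p$. The factor $C$ is simple, because $\Delta_n'=n\Delta_{n-1}\ne0$. So exactly one absolutely irreducible factor of $\Phi$ has leading form divisible by $C$. By uniqueness, it is defined over $\F_{p^s}$. By the Lang--Weil estimate, over every large extension it has a zero with $a\ne0$ and $x-y\notin\F_pa$. Such a zero gives $2p$ solutions of one equation $\sum_if(x+ia)=b$.
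\end{proof}

\end{document}
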